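\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\loss}{\mathrm{loss}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Minimax estimation of linear operators\\ from arbitrarily scattered impulse responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

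\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a smooth integral operator from noisy impulse responses. Bigot, Escande and Weiss found the minimax rate when the responses are measured at quasi-uniform locations. We determine the minimax risk, up to constants, for every finite set of locations, every noise level and every number of measured coefficients. The geometry enters only through the integral of the reciprocal of the number of locations in a ball, and a weighted smoothing spline is optimal. For locations drawn from an arbitrary probability measure, we obtain the exact asymptotic constant. Finally, we construct a single estimator that does not know the regularity of the operator, is optimal up to a constant on every set of locations, and attains the exact constant.
\end{abstract}

\noindent\emph{Keywords:} Integral operator, scattered approximation, irregular design, minimax, Pinsker constant, adaptation.\\

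\noindent\emph{AMS classifications:} 62G08, 62C20, 41A25, 47A58, 94A20.

\section{Introduction}

Let $H$ be an integral operator on $L^2(\R^d)$, written as
\begin{equation}
Hu(x)=\int_{\R^d}S(x-y,y)\,u(y)\,dy,
\end{equation}
so that $S(\cdot,y)$ is its response to a Dirac mass at $y$. We wish to recover $H$ from $N$ noisy coefficients of each of $n$ responses $S(\cdot,y_1),\dots,S(\cdot,y_n)$. This problem occurs in astronomy and microscopy, where the $y_i$ are the positions of stars or beads. They are not chosen by the user and may form clusters and holes.

Bigot, Escande and Weiss \cite{BEW} considered functions $S$ with regularity $r>d/2$ in $x$ and $s>d/2$ in $y$. For quasi-uniform locations and noise of variance $\sigma^2$, their main theorem bounds the Hilbert--Schmidt risk of a smoothing spline by a multiple of
\begin{equation}\label{eq:BEW}
N^{-2r/d}+(N\sigma^2/n)^{2s/(2s+d)}.
\end{equation}
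The best choice of $N$ yields $(\sigma^2/n)^{2q/(2q+d)}$, where $1/q=1/r+1/s$, and they showed that this rate is minimax on the cube. They also suggested that a more stable reconstruction scheme should allow a weaker assumption on the locations.

More is known for scalar functions. Without noise, Krieg and Sonnleitner \cite{KS} characterized the quality of arbitrary point sets. DeVore, Nowak, Parhi, Petrova and Siegel \cite{DNPPS} found the joint dependence on $n$ and $\sigma$ for the best design in a cube. Univariate design densities with zeros were studied in \cite{Ga,APS}. Pathak, Ma and Wainwright \cite{PMW} bounded the risk over H\"older classes of order at most one by an integral of inverse ball masses, and proved optimality for the worst design in certain families; see \cite{Za} for recent refinements under a local mass assumption. Pathak, Wainwright and Xiao \cite{PWX} expressed the minimax risk over an ellipsoid, for any design and within a factor $4$, as a supremum over covariance matrices. This formula leaves the role of the geometry implicit. Exact constants go back to Pinsker \cite{Pi}, and were obtained for regular designs or design densities in \cite{Nu,EP,Ef}, among others.

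These works leave three questions open for the problem of \cite{BEW}:
\begin{itemize}
\item What is the minimax risk of a \emph{given} set of locations?
\item What is the exact constant, and does it require any regularity of the sampling density?
\item Can this risk be attained without knowing the regularity of the operator?
\end{itemize}
We answer them in Theorems \ref{thm:minimax}, \ref{thm:constant} and \ref{thm:adapt}. The replacement for \eqref{eq:BEW} is Theorem \ref{thm:upper}. The geometric quantity that we use is the empirical version of the one in \cite{PMW}. We show that it governs the risk of each individual design, for Sobolev regularity of any order.

Section \ref{sec:setting} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:algo} gathers the sampling inequalities and constructs the adaptive estimator. Section \ref{sec:proofs} contains the proofs.

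\section{Problem setting}\label{sec:setting}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We write $B(z,h)$ for open balls and $B_h=B(0,h)$. We often use that $|\Omega\cap B(z,h)|\ge c_\Omega h^d$ for $z\in\Omega$ and $h\le1$. The norms of $L^2(\R^d)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\Omega$. The unitary Fourier transform is $\cF$, and $b(D)$ is the Fourier multiplier with symbol $b$.

For a real number $s>d/2$ we set $\|f\|_{H^s}^2=\int a(\xi)|\cF f(\xi)|^2d\xi$. Here $a(\xi)=\sum_{|\alpha|\le s}\xi^{2\alpha}$ if $s$ is an integer, as in \cite{BEW}, and $a(\xi)=(1+|\xi|^2)^s$ otherwise. We denote by $a_0\le a$ the principal part of $a$, which is homogeneous of degree $2s$. The relation $\lesssim$ means inequality up to a constant, and $\asymp$ means $\lesssim$ in both directions.

\subsection{The sampling model}

Fix an orthonormal basis $(\phi_k)_{k\ge1}$ of $L^2(\R^d)$. We identify $H$ with the sequence $F=(f_k)$, where $f_k(y)=\langle S(\cdot,y),\phi_k\rangle$. A \emph{design} is any finite family $Y=(y_1,\dots,y_n)$ of points of $\Omega$, repetitions being allowed. We observe the vectors $F_k^\epsilon\in\R^n$ given by
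\begin{equation}\label{eq:model}
F^\epsilon_k[i]=f_k(y_i)+\epsilon_k[i],\qquad 1\le i\le n,\quad 1\le k\le N,
\end{equation}
where the $\epsilon_k[i]$ are centered and uncorrelated, with variance $\sigma^2\ge0$. As in \cite{BEW}, the error is measured by
\[
\|\hat H-H\|_{HS}^2=\int_\Omega\int_{\R^d}|\hat S-S|^2\,dx\,dy=\sum_k\|\hat f_k-f_k\|_\Omega^2=:\|\hat F-F\|_\Omega^2 .
\]

\subsection{Regularity of the operator}

\begin{definition}
Let $A_1,A_2>0$ and let $w=(w_k)$ be a positive sequence. The ball $\cE$ consists of the operators such that
\begin{equation}\label{eq:ball}
\sum_k\|f_k\|_{H^s}^2\le A_1\qquad\text{and}\qquad\sum_kw_k\|f_k\|^2\le A_2 .
\end{equation}
The minimax risk is $\cR=\inf_{\hat H}\sup_{H\in\cE}\E\|\hat H-H\|_{HS}^2$, where the noise is iid Gaussian and the infimum is over all estimators.
\end{definition}

By Parseval's identity, $\cE$ is the ball $\cE^{r,s}(A_1,A_2)$ of \cite{BEW} when $w_k\gtrsim k^{2r/d}$. We make no assumption on $w$ unless it is stated. The condition $s>d/2$ cannot be removed: for $s\le d/2$, smooth functions vanishing on $Y$ are dense in $H^s$. Whenever a parameter $r>0$ is given, we set
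\begin{equation}\label{eq:theta}
\theta=\frac{2q}{2q+d}=\frac{2s}{2s+d+sd/r},\qquad h_n=n^{-\theta/(2s)},\qquad \kappa_n=h_n^{-sd/r}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Construction of an estimator}

For $h>0$, let
\begin{equation}
n_h(z)=\#\{i:|y_i-z|<h\},\qquad V(h)=\int_\Omega\frac{dz}{n_h(z)}\in(0,+\infty].
\end{equation}
The function $V$ is nonincreasing. It is infinite below the fill distance $h_{Y,\Omega}=\sup_{z\in\Omega}\min_i|z-y_i|$, and finite above it. We also set
\begin{equation}
t_k=\frac{A_1}{A_2}h^{2s}w_k,\qquad I(h)=\{k\ge1:t_k\le1\},\qquad K(h)=\#I(h).
\end{equation}
When $V(h)<\infty$, we give the $i$-th location the weight $\omega_i=\int_{\Omega\cap B(y_i,h)}dz/n_h(z)$, in the spirit of the adaptive weights of \cite{FGS}. The estimator $\hat H$ is defined by
\begin{equation}\label{eq:spline}
\hat f_k=\argmin_{f\in H^s(\R^d)}\ \sum_{i=1}^n\omega_i\big(F_k^\epsilon[i]-f(y_i)\big)^2+h^{2s}\|f\|_{H^s}^2+t_k\|f\|^2
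\end{equation}
for $k\in I(h)$ with $k\le N$, and by $\hat f_k=0$ otherwise.

\begin{remark}
Problem \eqref{eq:spline} is an $n\times n$ radial basis function system, as in \cite[Section 4]{BEW}, in which the diagonal term is $\mathrm{diag}(1/\omega_i)$. Once the weights are known, it costs no more than the unweighted problem.
\end{remark}

\subsection{Convergence rates}

\begin{theorem}\label{thm:upper}
There is $C=C(\Omega,s)$ such that, for every design and every $h\le1$ with $V(h)<\infty$,
\begin{equation}\label{eq:upper}
\sup_{H\in\cE}\E\|\hat H-H\|_{HS}^2\le C\big(A_1h^{2s}+\sigma^2K(h)V(h)\big)+A_2\sup_{k>N}w_k^{-1}.
\end{equation}
If $w_k\asymp k^{2r/d}$ with $r\ge d/2$, one may also use \eqref{eq:spline} for all $k\le N$. The risk is then $\lesssim h^{2s}+\sigma^2h^{-sd/r}V(h)+N^{-2r/d}$, with a constant depending on $\Omega,s,w,A_1,A_2$.
\end{theorem}

The bound \eqref{eq:upper} cannot be improved for any design. To state this, we balance its terms.

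\begin{definition}[Critical scale]
A scale $h>0$ is \emph{admissible} if $I(h)=\emptyset$, or if
\[
I(h)\subset\{1,\dots,N\},\qquad V(h)<\infty\qquad\text{and}\qquad\sigma^2K(h)V(h)\le A_1h^{2s}.
\]
Any scale larger than an admissible one is admissible. We set $h_*=\min(1,\inf\{h\text{ admissible}\})$.
\end{definition}

\begin{theorem}\label{thm:minimax}
There are $c,C>0$, depending only on $\Omega$ and $s$, such that for all $Y,N,\sigma,w,A_1,A_2$,
\begin{equation}
c\,A_1h_*^{2s}\le\cR\le C\,A_1h_*^{2s}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $w_k\asymp k^{2r/d}$ with $r>0$. The constants below may depend on $\Omega,s,w,A_1,A_2$.
\begin{enumerate}
\item[(i)] Every design satisfies $\cR\gtrsim\min\{1,\ N^{-2r/d}+n^{-2s/d}+(\sigma^2/n)^\theta\}$. The reverse inequality holds if $h_{Y,\Omega}\lesssim n^{-1/d}$.
\item[(ii)] Fix $\sigma>0$. A sequence of designs satisfies $\cR=O(n^{-\theta})$ if and only if $N\gtrsim\kappa_n$ and, for some constant $C$ and all large $n$, $V(Ch_n)\le C/(nh_n^d)$.
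\end{enumerate}
\end{corollary}

These results compare with \cite{BEW} as follows.
\begin{itemize}
\item No separation between the locations is needed. By (ii), the rate $n^{-\theta}$ even survives holes of diameter $h_n\gg n^{-1/d}$.
\item The term $n^{-2s/d}$, which also appears in \cite{DNPPS}, shows that \eqref{eq:BEW} cannot hold for very small $\sigma$. Its proof indeed uses that the regularization parameter $\mu$ is at least $n^{-2s/d}$.
\item Unlike \eqref{eq:BEW}, the bounds do not grow with $N$. The proof of Theorem \ref{thm:upper} is unchanged if the weights and the penalty are replaced by equivalent ones. For quasi-uniform designs and $4h_{Y,\Omega}\le h\le1$ we have $\omega_i\asymp1/n$. Hence the second bound applies to the original estimator of \cite{BEW}, with $\mu=h^{2s}$ and any fixed balance parameter $\alpha\in(0,1)$. This explains the benefit of $\alpha>0$, which was observed numerically in \cite{BEW}.
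\end{itemize}

\subsection{The exact constant}

Let $\gamma_1=d/(2s)$, $\gamma_2=d/(2r)$ and $\gamma=\gamma_1+\gamma_2$, so that $\theta=1/(1+\gamma)$. Define
\begin{gather*}
\mathfrak m=\frac{|\{a_0\le1\}|}{(2\pi)^d}\,\frac{\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)}{\Gamma(1+\gamma)},\\
C_*=(1+\gamma)\left[\frac{\mathfrak m}{(1+\gamma)(1+2\gamma)}\Big(\frac{A_1}{\gamma_1}\Big)^{\gamma_1}\Big(\frac{A_2}{\gamma_2}\Big)^{\gamma_2}\right]^{\theta}.
\end{gather*}
For a probability measure $P$ on $\overline\Omega$, let $p$ be the density of its absolutely continuous part, and let
\[
J=\int_\Omega\frac{dy}{p(y)}\in\big[\,|\Omega|^2,+\infty\big].
\]

\begin{theorem}\label{thm:constant}
Assume that $w_k/k^{2r/d}\to1$ with $r>0$, that $\sigma>0$ is fixed, and that $N/\kappa_n\to\infty$. Consider a sequence of designs whose empirical measures converge weakly to $P$.
\begin{enumerate}
\item[(i)] We have $\liminf n^\theta\cR\ge C_*(\sigma^2J)^\theta$.
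\item[(ii)] Suppose in addition that
\begin{equation}\label{eq:D}
\limsup_{n\to\infty}\ n\,|B_{ch_n}|\,V(ch_n)\le J\qquad\text{for every }c>0.
\end{equation}
Then $\lim n^\theta\cR=C_*(\sigma^2J)^\theta$.
\item[(iii)] If $y_1,y_2,\dots$ are independent draws from any probability measure $P$ on $\Omega$, the weak convergence and \eqref{eq:D} hold almost surely.
\end{enumerate}
\end{theorem}

Thus random locations achieve the rate $n^{-\theta}$ if and only if $1/p$ is integrable. The density need not be continuous, bounded, or bounded away from zero. By weak compactness, it also follows that the best design has risk $(1+o(1))C_*(\sigma^2|\Omega|^2/n)^\theta$, and that uniform random locations attain this value.

\subsection{Adaptation}

\begin{theorem}\label{thm:adapt}
Assume that the noise is iid Gaussian. The estimator $\tilde H$ of Section \ref{sec:adaptive}, which depends on $\sigma$ but not on $r,s,w,A_1,A_2$, has the following properties.
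\begin{enumerate}
\item[(i)] If $s>d/2$ and $w_k\asymp k^{2r/d}$ with $r>0$, then $\sup_{H\in\cE}\E\|\tilde H-H\|_{HS}^2\le C\,\cR$ for all $Y$, $N$ and $\sigma$, with $C=C(\Omega,s,w,A_1,A_2)$.
\item[(ii)] Under the assumptions of Theorem \ref{thm:constant}(ii), with $J<\infty$,
\[
\sup_{H\in\cE}\E\|\tilde H-H\|_{HS}^2=(1+o(1))\,\cR .
\]
\end{enumerate}
\end{theorem}

In particular there is no logarithmic loss, however irregular the design. The estimator $\tilde H$ is a theoretical construction, and we make no claim about its numerical cost. All the results of this section are proved in Section \ref{sec:proofs}.

\section{Reconstruction from irregular samples}\label{sec:algo}

In Sections \ref{sec:sampling} and \ref{sec:iter}, constants depend only on $\Omega$ and $s$.

\subsection{Sampling inequalities}\label{sec:sampling}

We use Stein's extension theorem \cite[Chapter VI, Theorem 5]{St}: there is a linear extension operator $E$ that is bounded from $W^{m,u}(\Omega)$ to $W^{m,u}(\R^d)$ for all integers $m\ge0$ and all $1\le u\le\infty$. By interpolation, $g\mapsto Eg:=E(g|_\Omega)$ is bounded on $H^s(\R^d)$.

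Fix a smooth even function $\varpi$ with values in $[0,1]$, equal to $1$ on $B_{1/2}$ and to $0$ outside $B_1$. Let $Q_R=\varpi(D/R)E$. By Young's inequality,
\begin{equation}\label{eq:Q}
\|Q_Ru\|\lesssim\min\big(\|u\|_\Omega,\ R^{d/2}\|u\|_{L^1(\Omega)}\big).
\end{equation}

\begin{lemma}\label{lem:max}
Let $M_hg(z)=\sup_{|y-z|\le h}|g(y)|$. For $g\in H^s$ and $h>0$,
\[
\|M_hg\|^2+h^d\|g\|_\infty^2\lesssim\int(1+h|\xi|)^{2s}|\cF g(\xi)|^2d\xi .
\]
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. The second term is controlled by the Sobolev embedding. Let $\chi\in C_c^\infty$ be equal to $1$ on $B_1$. Then $M_1g(z)\lesssim\|\chi(\cdot-z)g\|_{H^s}$, and Plancherel's identity in $z$ gives
\[
\int\|\chi(\cdot-z)g\|_{H^s}^2dz=\iint a(\xi)|\cF\chi(\xi-\zeta)|^2|\cF g(\zeta)|^2d\zeta\,d\xi\lesssim\|g\|_{H^s}^2.\qedhere
\]
\end{proof}

Assume that $V(h)<\infty$. The functions $\pi_i=\mathbf 1_{\Omega\cap B(y_i,h)}/n_h$ satisfy $\sum_i\pi_i=1$ and $\sum_i\pi_i^2=1/n_h$ a.e.\ in $\Omega$, and $\int\pi_i=\omega_i$. The Cauchy--Schwarz inequality gives, for bounded $\psi\ge0$,
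\begin{equation}\label{eq:weights}
\sum_i\Big(\int_\Omega\psi\pi_i\Big)^2\le|B_h|\int_\Omega\frac{\psi^2}{n_h},\qquad\text{and in particular}\qquad\sum_i\omega_i^2\le|B_h|V(h).
\end{equation}
For $v\in\R^n$ let $Tv=\sum_iv[i]\pi_i$. For a continuous function $g$, let $Tg=T(g|_Y)$ and
\[
\|g\|_\omega^2=\sum_i\omega_ig(y_i)^2,\qquad\osc(g)^2=\int_\Omega\sum_i\pi_i(z)\,|g(y_i)-g(z)|^2dz .
\]
Both $\|Tg-g\|_\Omega$ and $\big|\|g\|_\omega-\|g\|_\Omega\big|$ are at most $\osc(g)$, by Jensen's inequality and the triangle inequality respectively.

\begin{lemma}\label{lem:osc}
Let $hR\le1$, $u\in L^2(\Omega)$ and $g\in H^s$. Then
\begin{equation}\label{eq:osc}
\osc(Q_Ru)\le C(\Omega)\,hR\,\|Q_Ru\|,\qquad\|g-Q_Rg\|_\Omega+\osc(g-Q_Rg)\lesssim R^{-s}\|g\|_{H^s}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\osc(Q_Ru)\le h\|M_h(|\nabla Q_Ru|)\|$, and the spectrum of $Q_Ru$ lies in $\overline{B_R}$. Lemma \ref{lem:max}, with exponent $d$ in place of $s$, gives the first bound. On $\Omega$, the function $g-Q_Rg$ equals $g'=(1-\varpi(D/R))Eg$. The spectrum of $g'$ lies in $\{|\xi|\ge R/2\}$, where $1+h|\xi|\le3|\xi|/R$. Since $\osc(g')\le2\|M_hg'\|$, Lemma \ref{lem:max} gives the second bound.
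\end{proof}

We fix $c_0=c_0(\Omega)\in(0,1]$ such that $\osc(Q_Ru)\le\frac12\|u\|_\Omega$ whenever $hR\le c_0$. Taking $R=c_0/h$, we get $\osc(g)\le\frac12\|g\|_\Omega+Ch^s\|g\|_{H^s}$. Therefore
\begin{equation}\label{eq:sampling}
\|g\|_\Omega\le2\|g\|_\omega+Ch^s\|g\|_{H^s}.
\end{equation}
This is a weighted form of the sampling inequalities of \cite{ALT}.

\subsection{An iterative reconstruction}\label{sec:iter}

We need a linear reconstruction that does not depend on $s$. We adapt the iteration of Feichtinger and Gr\"ochenig \cite{FG} to a bounded domain. Let $T$ be built at a scale $\delta$ with $V(\delta)<\infty$, and let $\delta R\le c_0$. The operator $W=(\Id-T)Q_R$ has norm at most $1/2$ on $L^2(\Omega)$. We can therefore define
\[
U_{\delta,R}=(\Id-W)^{-1}T:\R^n\to L^2(\Omega).
\]

\begin{lemma}\label{lem:U}
Let $U=U_{\delta,R}$, let $f\in H^s$, and let $\epsilon\in\R^n$ be centered with covariance $\sigma^2\Id$. Then
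\begin{gather}
\|U(f|_Y)-f\|_\Omega\lesssim R^{-s}\|f\|_{H^s},\qquad\E\|U\epsilon\|_\Omega^2\le4\sigma^2V(\delta),\label{eq:U1}\\
\E\|U\epsilon-T\epsilon\|_\Omega^2\lesssim(\delta R)^2R^d\sigma^2|B_\delta|V(\delta).\label{eq:U2}
\end{gather}
\end{lemma}
\begin{proof}
We have $(\Id-W)(U(f|_Y)-f)=(T-\Id)(f-Q_Rf)$, so the first bound follows from \eqref{eq:osc}. The second follows from $\E\|T\epsilon\|_\Omega^2=\sigma^2V(\delta)$. Finally, $U\epsilon-T\epsilon=(\Id-W)^{-1}\sum_i\epsilon[i]W\pi_i$, and $\|W\pi_i\|_\Omega\lesssim\delta R\,R^{d/2}\omega_i$ by \eqref{eq:osc} and \eqref{eq:Q}. We conclude with \eqref{eq:weights}.
\end{proof}

\subsection{The adaptive estimator}\label{sec:adaptive}

Let $V_j=V(2^{-j})$. We call a level $j\ge1$ \emph{active} if $V_j<\infty$ and $\sigma^2V_j\le1$. The active levels form a finite initial segment, possibly empty. For such a level, let $U_j=U_{2^{-j},c_02^j}$.

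\paragraph{Lists of linear estimators.}
Choose $\chi_l\in C_c^\infty(\Omega)$ with $0\le\chi_l\le1$ and $\chi_l=1$ on $\Omega_l=\{z\in\Omega:\mathrm{dist}(z,\partial\Omega)>1/l\}$. Let $\lambda^{(1)},\lambda^{(2)},\dots$ enumerate the functions $\min(1,\max(0,\mathsf p(\xi,x)))$ on $B_1\times[0,1]$, extended by zero, where $\mathsf p$ is a polynomial with rational coefficients that is even in $\xi$.

The list $\mathcal L_j$ consists of the following linear maps from the data to $(g_k)\in L^2(\Omega)^N$. In each of them, $K\le\min(N,2^{j^2})$ is a positive integer and $g_k=0$ for $k>K$.
\begin{enumerate}
\item[(A)] $g_k=U_jF_k^\epsilon$ for $k\le K$.
\item[(B)] $g_k=U_jF_k^\epsilon$ for $k\le\min(j,K)$, and for $j<k\le K$,
\[
g_k=\lambda(D/R,k/K)(\chi u_k)+Q_R\big((1-\chi)u_k\big),\qquad u_k=U_{2^{-j},R}F_k^\epsilon .
\]
Here $R\le c_02^j$ is a positive integer, $\chi\in\{\chi_1,\dots,\chi_j\}$ and $\lambda\in\{\lambda^{(1)},\dots,\lambda^{(j)}\}$.
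\end{enumerate}

\paragraph{Selection.}
We combine Gaussian sample splitting \cite{Ne} with pairwise tests in the manner of \cite{Bi}. Let $\Xi$ be a standard Brownian motion in $\R^{n\times N}$, independent of the data. Set
\[
F^{(j)}=F^\epsilon+\sigma\,\Xi(1/j),\qquad\bar F^{(j)}=F^\epsilon-j\sigma\,\Xi(1/j).
\]
These arrays follow \eqref{eq:model} with variances $\sigma^2(1+1/j)$ and $\sigma^2(1+j)$. For $l\le j$, corresponding entries of $\bar F^{(j)}$ and $F^{(l)}$ have covariance $\sigma^2-j\sigma^2/j=0$. Hence $\bar F^{(j)}$ is independent of $(F^{(l)})_{l\le j}$. The set of candidates at level $j$ is
\[
\mathcal M_j=\{0\}\cup\{L(F^{(l)}):L\in\mathcal L_l,\ l\le j\},\qquad\#\mathcal M_j\le Ce^{j^2}.
\]
Let $X_j=(U_j\bar F_k^{(j)})_{k\le N}$ and $\pen_j=j^2\sigma\sqrt{V_j}$. For $G\ne G'$, let
\begin{equation}\label{eq:Delta}
\Delta_j(G,G')=\frac{\|X_j-G\|_\Omega^2-\|X_j-G'\|_\Omega^2}{2\|G-G'\|_\Omega}=\Big\langle X_j-\frac{G+G'}2,\frac{G'-G}{\|G'-G\|_\Omega}\Big\rangle .
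\end{equation}
The algorithm is as follows.
\begin{enumerate}
\item Start from $G=0$ and visit the active levels in increasing order.
\item At level $j$, as long as some $G'\in\mathcal M_j$ satisfies $\Delta_j(G,G')>\pen_j$, replace $G$ by the first such $G'$ in a fixed enumeration. This stops, since $\|X_j-G\|_\Omega$ decreases strictly.
\item Let $\tilde F$ be the conditional expectation of the final $G$ given the data, extended by zero for $k>N$. Return the corresponding operator $\tilde H$.
\end{enumerate}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Risk of the weighted spline}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $k\le N$ and let $\hat f_k$ be given by \eqref{eq:spline}. We equip $H^s$ with the Hilbert norm
\[
\|g\|_k^2=\|g\|_\omega^2+h^{2s}\|g\|_{H^s}^2+t_k\|g\|^2 .
\]
By \eqref{eq:sampling}, $(1+t_k)\|g\|_\Omega^2\lesssim\|g\|_k^2$. Lemma \ref{lem:max}, applied to $Eg$ at the scale $h'=h(1+t_k)^{-1/(2s)}$, gives for $y\in\Omega$
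\[
g(y)^2\lesssim h'^{-d}\big(\|g\|_\Omega^2+h'^{2s}\|g\|_{H^s}^2\big)\lesssim h^{-d}(1+t_k)^{\frac d{2s}-1}\|g\|_k^2 .
\]
Let $\varphi_i$ represent the evaluation at $y_i$ for this norm. The two bounds imply $\|\varphi_i\|_\Omega^2\lesssim h^{-d}(1+t_k)^{\frac d{2s}-2}$.

The normal equations of \eqref{eq:spline} read $\hat f_k=\sum_i\omega_iF_k^\epsilon[i]\varphi_i$. The variance of $\hat f_k$ is thus $\sigma^2\sum_i\omega_i^2\|\varphi_i\|_\Omega^2$, which we bound with \eqref{eq:weights}. The bias $b=f_k-\E\hat f_k$ satisfies $\langle b,g\rangle_k=h^{2s}\langle f_k,g\rangle_{H^s}+t_k\langle f_k,g\rangle$ for all $g$. Taking $g=b$ gives $\|b\|_k^2\le h^{2s}\|f_k\|_{H^s}^2+t_k\|f_k\|^2$. Hence
\begin{equation}\label{eq:row}
\E\|\hat f_k-f_k\|_\Omega^2\lesssim h^{2s}\|f_k\|_{H^s}^2+t_k\|f_k\|^2+\sigma^2V(h)(1+t_k)^{\frac d{2s}-2}.
\end{equation}
By \eqref{eq:ball}, $\sum_kt_k\|f_k\|^2\le A_1h^{2s}$. In particular,
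\begin{equation}\label{eq:tail}
\sum_{k\notin I(h)}\|f_k\|^2\le A_1h^{2s}.
\end{equation}
Also $\sum_{k>N}\|f_k\|^2\le A_2\sup_{k>N}w_k^{-1}$. Summing \eqref{eq:row} proves \eqref{eq:upper}. If $w_k\asymp k^{2r/d}$ with $r\ge d/2$, then $\frac{2r}d(2-\frac d{2s})>1$, so that $\sum_k(1+t_k)^{\frac d{2s}-2}\lesssim h^{-sd/r}$. This gives the last claim.
\end{proof}

\subsection{Minimax risk of a given design}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Upper bound.} If $h_*=1$, the zero estimator has risk at most $A_1$. Otherwise, let $h\in(h_*,1]$, which is admissible. If $I(h)=\emptyset$, we use the zero estimator and \eqref{eq:tail}. If not, each term of \eqref{eq:upper} is $\lesssim A_1h^{2s}$. We then let $h\downarrow h_*$.

\emph{Lower bound.} Let $h<h_*$. This scale is not admissible, so $I(h)\ne\emptyset$. Fix $g\in C_c^\infty(B_1)$ with $0\le g\le1$ and $g=1$ on $B_{1/2}$, and set $g_z=h^{-d/2}g((\cdot-z)/h)$. For $z\in\Omega$ we have $\|g_z\|_\Omega^2\gtrsim1$.

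If $Z\subset\Omega$ is $3h$-separated, the $g_z$ with $z\in Z$ have disjoint supports. Thus $\|\sum_z\vartheta_zg_z\|_{H^m}^2\lesssim h^{-2m}\sum_z\vartheta_z^2$ for each integer $m\ge0$, and for $m=s$ by interpolation. Consequently there is $c_1=c_1(\Omega,s)\le1$ such that
\[
f_k=\mathbf 1_{k\in I(h)}\sum_{z\in Z}\vartheta_{kz}g_z
\]
defines an element of $\cE$ whenever $\sum_{k,z}\vartheta_{kz}^2\le c_1A_1h^{2s}$.

Suppose first that $I(h)$ contains an index $k>N$, or that $n_h(z)=0$ for some $z\in\Omega$. Then a single coefficient $\vartheta_{kz}=\pm(c_1A_1h^{2s})^{1/2}$ can be chosen that does not affect the data. Hence $\cR\gtrsim A_1h^{2s}$.

Otherwise $V(h)<\infty$ and $\sigma^2K(h)V(h)>A_1h^{2s}$. Averaging over $u$ shows that some $Z=(u+3h\mathbb Z^d)\cap\Omega$ satisfies $(3h)^d\sum_{z\in Z}1/n_h(z)\ge V(h)$. We take independent uniform signs and set
\[
\vartheta_{kz}=\pm\big(\rho\,\sigma^2h^d/n_h(z)\big)^{1/2},\qquad k\in I(h),\ z\in Z,
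\]
with $\rho$ chosen so that $\sum\vartheta_{kz}^2=3^{-d}c_1A_1h^{2s}$. The two preceding inequalities show that $\rho\le1$.

Different signs act on disjoint sets of observations, and $\sum_i\vartheta_{kz}^2g_z(y_i)^2\le\sigma^2$. Each sign is therefore observed in Gaussian noise with a signal-to-noise ratio at most one. Its expected posterior variance is bounded below by an absolute constant. The Bayes risk is then $\gtrsim\sum\vartheta_{kz}^2\|g_z\|_\Omega^2\gtrsim A_1h^{2s}$. We let $h\uparrow h_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $h$ below a constant $h_0$, both $K(h)$ and $\max I(h)$ are of order $h^{-sd/r}$. Since $\int n_h\le n|B_h|$, we have $V(h)\ge|\Omega|^2/(n|B_h|)$, and $V(h)<\infty$ forces $n|B_h|\ge|\Omega|$. An admissible $h\le h_0$ therefore satisfies
\[
h^{2s}\gtrsim N^{-2r/d},\qquad h\gtrsim n^{-1/d},\qquad h^{2s+d+sd/r}\gtrsim\sigma^2/n .
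\]
This is the lower bound in (i).

If $4h_{Y,\Omega}\le h\le1$, the closed balls of radius $h_{Y,\Omega}$ centered at the locations in $B(z,h)$ cover $\Omega\cap B(z,h/2)$. Hence $n_h(z)\gtrsim(h/h_{Y,\Omega})^d$. If $h_{Y,\Omega}\lesssim n^{-1/d}$, this gives $V(h)\lesssim1/(nh^d)$, and the three conditions above, with large constants, imply admissibility.

For (ii), Theorem \ref{thm:minimax} shows that $\cR=O(n^{-\theta})$ if and only if $Ch_n$ is admissible for some $C$ and all large $n$. Since $h_n^{2s}/\kappa_n=1/(nh_n^d)$ and $V$ is nonincreasing, this is the stated condition.
\end{proof}

\subsection{The exact constant}

In this subsection $h=h_n$ and $\kappa=\kappa_n$. By \eqref{eq:theta},
\begin{equation}\label{eq:scales}
\kappa^{2r/d}=h^{-2s},\qquad n^{-1}h^{-d}\kappa=h^{2s}=n^{-\theta}.
\end{equation}
Let $d\nu=(2\pi)^{-d}d\xi\,dx$ on $\R^d\times(0,\infty)$. We start with three lemmas. The first is Pinsker's saddle point \cite{Pi}, with two constraints.

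\begin{lemma}\label{lem:pinsker}
For $\Lambda>0$, let $\Theta=C_*\Lambda^\theta/(1+\gamma)$ and $\beta_i=\gamma_i\Theta/A_i$. Set
\[
t(\xi,x)=\beta_1a_0(\xi)+\beta_2x^{2r/d},\qquad\ell=(1-\sqrt t)_+,\qquad\tau=\Lambda\ell/(1-\ell).
\]
Then
\[
\beta_1A_1+\beta_2A_2+\Lambda\!\int\!\ell^2d\nu=\Lambda\!\int\!\ell\,d\nu=C_*\Lambda^\theta,\qquad\int\! a_0\tau\,d\nu=A_1,\qquad\int\! x^{2r/d}\tau\,d\nu=A_2 .
\]
\end{lemma}
\begin{proof}
Let $t'$ and $t''$ be the two terms of $t$. The image of $\nu$ under $(t',t'')$ has density proportional to $t'^{\gamma_1-1}t''^{\gamma_2-1}$. By Dirichlet's integral, $\nu(t\le u)=\mathfrak m\beta_1^{-\gamma_1}\beta_2^{-\gamma_2}u^\gamma$, and given $t$, the ratios $t'/t$ and $t''/t$ have means $\gamma_1/\gamma$ and $\gamma_2/\gamma$. Hence
\[
\Lambda\int\ell^2d\nu=\frac{\Lambda\mathfrak m\beta_1^{-\gamma_1}\beta_2^{-\gamma_2}}{(1+\gamma)(1+2\gamma)}=\Theta,\qquad\Lambda\int\ell\,d\nu=(1+\gamma)\Theta .
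\]
Since $t\tau=\Lambda\ell(1-\ell)$, we get $\int t\tau\,d\nu=\gamma\Theta$. Thus $\int t'\tau\,d\nu=\gamma_1\Theta=\beta_1A_1$, and likewise $\int t''\tau\,d\nu=\beta_2A_2$.
\end{proof}

\begin{lemma}\label{lem:dual}
For every nonempty open set $O\subset\Omega$,
\[
\int_O\frac{dy}{p}=\sup_{0\ne\psi\in C_c^\infty(O)}\frac{(\int\psi^2dy)^2}{\int\psi^4dP}.
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, each ratio is at most the left-hand side. Conversely, let $\psi=(p+\eta)^{-1/2}$ on $O$, modified to vanish on a Lebesgue-null set that carries the singular part of $P$. Its ratio is at least $\int_O(p+\eta)^{-1}$. We approximate it in $L^4(O,dy+dP)$ by functions of $C_c^\infty(O)$, and let $\eta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $\chi\in C_c^\infty$ with $0\le\chi\le1$, and assume that $w_k\to\infty$. As $j\to\infty$, uniformly over $\cE$, we have $\sum_{k>j}\|\chi f_k\|_{H^s}^2\le A_1+o(1)$.
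\end{lemma}
\begin{proof}
Let $b=\sqrt a$ and $\eta>0$. Since $a/a_0\to1$ at infinity, there is $\rho>0$ such that $|b(\xi)-b(\zeta)|\le\eta b(\zeta)$ whenever $|\zeta|\ge1/\rho$ and $|\xi-\zeta|\le\rho|\zeta|$. In all other cases $|\zeta|\le(1+|\xi-\zeta|)/\rho$. Therefore, for all $\xi$ and $\zeta$,
\[
|b(\xi)-b(\zeta)|\le\eta\,b(\zeta)+C_\eta(1+|\xi-\zeta|)^s .
\]
Young's inequality gives $\|b(D)(\chi f)-\chi\,b(D)f\|\le C_\chi\eta\|f\|_{H^s}+C_{\chi,\eta}\|f\|$. It remains to note that $\sum_{k>j}\|f_k\|^2\le A_2\sup_{k>j}w_k^{-1}\to0$, and that $\eta$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:sharp}
Make the assumptions of Theorem \ref{thm:constant}(ii), with $J<\infty$, and let $\eta>0$. For large $n$ there are an active level $j$, with $2^{-j}\asymp h$ and $2^{-j}\le\eta h$, and a map in $\mathcal L_j$ whose risk over $\cE$ is at most $(C_*(\sigma^2J)^\theta+\eta)h^{2s}$. This holds for noise of any variance up to $\sigma^2(1+1/j)$.
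\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:pinsker} with $\Lambda=\sigma^2J$. We choose, in this order and independently of $n$:
\begin{itemize}
\item a large $M$, such that $\ell$ vanishes outside $B_M\times[0,M]$;
\item a profile $\lambda$ of our enumeration such that $\lambda\ge\ell(M\cdot,M\cdot)$ and $M^{d+1}\int\lambda^2d\nu$ is close to $\int\ell^2d\nu$, which exists by the Weierstrass theorem;
\item a cutoff $\chi=\chi_l$ with $l$ large;
\item a small $\rho\le\min(\eta,c_0/(2M))$.
\end{itemize}
We use the map (B) with $R=\lceil M/h\rceil$, $K=\lceil M\kappa\rceil$ and $\delta=2^{-j}\in(\rho h/2,\rho h]$. Since $V$ is monotone, \eqref{eq:D} gives
\begin{equation}\label{eq:Vdelta}
n|B_\delta|V(\delta)\le J+o(1),\qquad\text{and so}\qquad V_j=O(h^{2s}/\kappa).
\end{equation}
For large $n$, the level $j$ is thus active and the map belongs to $\mathcal L_j$. Below, $C$ does not depend on the four choices.

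\emph{Extreme indices.} The indices $k>K$ contribute at most $CM^{-2r/d}h^{2s}$. By \eqref{eq:U1}, the indices $k\le j$ contribute at most $C\delta^{2s}+CjV_j\le(C\rho^{2s}+o(1))h^{2s}$. From now on $j<k\le K$, and $\lambda_k=\lambda(\cdot/R,k/K)$.

\emph{Bias.} With $b_k=\E u_k-f_k$, we have on $\Omega$
\[
\E g_k-f_k=-(1-\lambda_k)(D)(\chi f_k)+\Big[\lambda_k(D)(\chi b_k)+Q_R((1-\chi)b_k)-(\Id-Q_R)((1-\chi)f_k)\Big].
\]
By \eqref{eq:U1}, \eqref{eq:osc} and Lemma \ref{lem:comm}, the squared norms of the brackets sum to at most $CM^{-2s}h^{2s}$ for large $n$. Since $\ell$ is nonincreasing in $x$ and along rays in $\xi$, we have $\lambda_k(\xi)\ge\ell(h\xi,k/\kappa)$. Hence
\[
(1-\lambda_k(\xi))^2\le t(h\xi,k/\kappa)\le h^{2s}\big(\beta_1a(\xi)+\beta_2k^{2r/d}\big).
\]
By Lemma \ref{lem:comm}, the squared norms of the first terms sum to at most $(\beta_1A_1+\beta_2A_2+o(1))h^{2s}$.

\emph{Variance.} We write $g_k-\E g_k$ as the sum of $\lambda_k(D)(\chi T\epsilon_k)$, of $Q_R((1-\chi)T\epsilon_k)$, and of a remainder of norm at most $C\|U_{\delta,R}\epsilon_k-T\epsilon_k\|_\Omega$.

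For the first part, $\|\lambda_k(D)(\chi\pi_i)\|^2\le\omega_i^2(2\pi)^{-d}\int\lambda_k^2$. By \eqref{eq:weights}, \eqref{eq:Vdelta} and \eqref{eq:scales}, its total variance is at most
\[
\frac{\sigma^2J+o(1)}n\sum_{k\le K}(2\pi)^{-d}\int\lambda_k^2\,d\xi=\Big(\Lambda M^{d+1}\int\lambda^2d\nu+o(1)\Big)h^{2s}.
\]

For the second part, let $p_n=n_\delta/(n|B_\delta|)$. By \eqref{eq:Q} and \eqref{eq:weights}, its total variance is at most $CM^{d+1}h^{2s}\int_{\Omega\setminus\Omega_l}1/p_n$. For $\psi\in C_c^\infty(\Omega_l)$, weak convergence gives $\int\psi^4p_n\to\int\psi^4dP$. The Cauchy--Schwarz inequality and Lemma \ref{lem:dual} then yield $\liminf\int_{\Omega_l}1/p_n\ge\int_{\Omega_l}1/p$. Together with \eqref{eq:Vdelta}, this gives
\[
\limsup\int_{\Omega\setminus\Omega_l}\frac1{p_n}\le\int_{\Omega\setminus\Omega_l}\frac1p,
\]
which tends to zero as $l\to\infty$.

By \eqref{eq:U2}, the remainders have total variance at most $C\rho^2M^{d+3}h^{2s}$.

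All the error terms can be made arbitrarily small multiples of $h^{2s}$ by making the four choices in the stated order. Minkowski's inequality and Lemma \ref{lem:pinsker} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
\emph{(i) The prior.} Let $0<\Lambda<\sigma^2J$. By Lemma \ref{lem:dual}, there is $\psi\in C_c^\infty(\Omega)$ with $\int\psi^2=1$ and $\int\psi^4dP<\sigma^2/\Lambda$. Let $\tau$ be as in Lemma \ref{lem:pinsker}. Take $\bar\tau\in C_c^\infty(\R^d\times(0,\infty))$, even in $\xi$, with $0\le\bar\tau\le(1-\eta)\tau$ for some $\eta>0$. Set $v=\Lambda\bar\tau/(\Lambda+\bar\tau)$. Since $\Lambda\tau/(\Lambda+\tau)=\Lambda\ell$, we can make $\int v\,d\nu$ arbitrarily close to $C_*\Lambda^\theta$.

Let $\tau_k(\xi)=n^{-1}\bar\tau(h\xi,k/\kappa)$. Let $\Phi_k$ be independent, smooth, centered stationary Gaussian fields with covariances $(2\pi)^{-d}\int e^{\mathrm i\xi\cdot(y-y')}\tau_k(\xi)d\xi$. We take $f_k=\psi\Phi_k$, which vanishes unless $k\asymp\kappa$. Then
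\[
\E\|f_k\|^2=(2\pi)^{-d}\!\int\!\tau_k,\qquad\E\|f_k\|_{H^s}^2=(2\pi)^{-d}\!\iint a(\xi+\zeta)|\cF\psi(\zeta)|^2\tau_k(\xi)\,d\zeta\,d\xi .
\]
By \eqref{eq:scales} and dominated convergence,
\[
\sum_k\E\|f_k\|_{H^s}^2\to\int a_0\bar\tau\,d\nu<A_1,\qquad\sum_kw_k\E\|f_k\|^2\to\int x^{2r/d}\bar\tau\,d\nu<A_2,
\]
and each term of these sums is $O(1/\kappa)$. The two sums in \eqref{eq:ball} are therefore squared norms of Gaussian vectors whose covariance operators have norm $O(1/\kappa)$. By Gaussian concentration, $F\notin\cE$ has probability at most $2e^{-c\kappa}$.

In the definition of $\cR$ we may assume that $\|\hat F\|_\Omega^2\le A_1$, by projecting onto this ball. Moreover $\E\|F\|_\Omega^4$ is bounded. The event $F\notin\cE$ thus contributes $O(e^{-c\kappa/2})=o(h^{2s})$ to the Bayes risk of such an estimator. Hence $\cR\ge\mathcal B-o(h^{2s})$, where $\mathcal B$ is the minimal Bayes risk.

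\emph{The Bayes risk.} The posterior mean of $\Phi_k(z)$ has the form $\sum_ic_iF_k^\epsilon[i]$. Its mean squared error is
\[
\mathrm{err}_k(z)=(2\pi)^{-d}\int|A(\xi)|^2\tau_k(\xi)\,d\xi+\sigma^2\sum_ic_i^2,\qquad A(\xi)=1-\sum_ic_i\psi(y_i)e^{\mathrm i\xi\cdot(y_i-z)},
\]
and $\mathcal B=\sum_k\int\psi^2\,\mathrm{err}_k$. Let $v_k(\xi)=n^{-1}v(h\xi,k/\kappa)$ and $q_k(y)=(2\pi)^{-d}\int e^{\mathrm i\xi\cdot y}v_k(\xi)d\xi$. Then
\[
q_k(0)=(2\pi)^{-d}\int Av_k+\sum_ic_i\psi(y_i)q_k(y_i-z).
\]
The inequality $2|bb'|\le|b|^2+|b'|^2$ gives
\begin{equation}\label{eq:dualbound}
\mathrm{err}_k(z)\ge2q_k(0)-(2\pi)^{-d}\int\frac{v_k^2}{\tau_k}-\sigma^{-2}\sum_i\psi(y_i)^2q_k(y_i-z)^2 .
\end{equation}
We multiply by $\psi(z)^2$, integrate in $z$ and sum over $k$. The first two terms give $h^{2s}(\int(2v-v^2/\bar\tau)d\nu+o(1))$.

For the last term, note that $nh^dq_k(h\,\cdot)$ stays in a bounded subset of the Schwartz space. By Plancherel's identity, $nh^{-2s}\sum_kq_k^2$ is therefore an approximate identity whose mass tends to $\int v^2d\nu$. By the weak convergence of the design,
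\[
\sigma^{-2}\sum_i\psi(y_i)^2\Big(\psi^2*\sum_kq_k^2\Big)(y_i)=h^{2s}\Big(\sigma^{-2}\int\psi^4dP\int v^2d\nu+o(1)\Big).
\]
Since $1/v=1/\bar\tau+1/\Lambda$ where $\bar\tau>0$, we obtain
\[
\liminf h^{-2s}\mathcal B\ge\int\Big(2v-\frac{v^2}{\bar\tau}-\frac{v^2}\Lambda\Big)d\nu=\int v\,d\nu .
\]
We let $\int v\,d\nu\to C_*\Lambda^\theta$, and then $\Lambda\uparrow\sigma^2J$.

\emph{(ii)} This follows from (i) and, when $J<\infty$, from Proposition \ref{prop:sharp}.

\emph{(iii)} The weak convergence is classical, and we may assume $J<\infty$. For $z\in\Omega$, the Cauchy--Schwarz inequality gives
\[
\frac1{P(B(z,\delta))}\le\frac1{|\Omega\cap B(z,\delta)|^2}\int_{\Omega\cap B(z,\delta)}\frac1p .
\]
In particular $P(B(z,\delta))\gtrsim\delta^{2d}$ for $\delta\le1$. We multiply by $|B_\delta|$ and integrate in $z$. The points at distance at least $\delta$ from $\partial\Omega$ contribute at most $J$. The others contribute at most a constant times the integral of $1/p$ over a boundary strip of width $2\delta$. Hence
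\begin{equation}\label{eq:pop}
\limsup_{\delta\to0}\ |B_\delta|\int_\Omega\frac{dz}{P(B(z,\delta))}\le J .
\end{equation}
Now let $\delta=ch_n$ and $\eta\in(0,1/2)$. Since $2s>d$, the quantity $n\delta^{2d}$ grows like a positive power of $n$. Take an $\eta\delta$-net of $\Omega$ of size $O(\delta^{-d})$. By Chernoff's inequality and the Borel--Cantelli lemma, almost surely for large $n$, every point $z'$ of the net satisfies
\[
n_{(1-\eta)\delta}(z')\ge(1-\eta)\,nP\big(B(z',(1-\eta)\delta)\big).
\]
It follows that $n_\delta(z)\ge(1-\eta)nP(B(z,(1-2\eta)\delta))$ for all $z\in\Omega$. With \eqref{eq:pop} and $\eta\downarrow0$, this proves \eqref{eq:D} almost surely for all rational $c$. The monotonicity of $V$ extends it to all $c$.
\end{proof}

\subsection{Adaptation}

\begin{proposition}\label{prop:oracle}
Let the noise be iid Gaussian, and let $\sum_k\|f_k\|_{H^s}^2\le A_1$. There is $C=C(\Omega,s,A_1)$ such that $\E\|\tilde F-F\|_\Omega^2\le C$ and, for every active level $j$ and every $L\in\mathcal L_j$,
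\begin{equation}\label{eq:oracle}
\big(\E\|\tilde F-F\|_\Omega^2\big)^{1/2}\le\big(\E\|L(F^{(j)})-F\|_\Omega^2\big)^{1/2}+3\,\pen_j+C2^{-js}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\loss(G)=\|G-F\|_\Omega$, and let $G_j$ be the candidate retained after level $j$, with $G_0=0$. Let $m_j$ be the maximum of $|\langle X_j-F,e\rangle|$ over the directions $e=(G'-G)/\|G'-G\|_\Omega$, where $G\ne G'$ belong to $\mathcal M_j$. By \eqref{eq:Delta},
\begin{equation}\label{eq:test}
\left|\Delta_j(G,G')-\frac{\loss(G)^2-\loss(G')^2}{2\|G-G'\|_\Omega}\right|\le m_j .
\end{equation}
Since $\|G-G'\|_\Omega\le\loss(G)+\loss(G')$, it follows that
\[
\loss(G)-\loss(G')\le2\big(\Delta_j(G,G')+m_j\big)_+ .
\]
The stopping rule then gives
\begin{equation}\label{eq:a}
\loss(G_j)\le\min_{\mathcal M_j}\loss+2(\pen_j+m_j).
\end{equation}
If $m_j\le\pen_j$, then \eqref{eq:test} shows that every replacement at level $j$ decreases the loss. In all cases, either $G_j=G_{j-1}$ or $\Delta_j(G_j,G_{j-1})\le0$. Therefore
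\begin{equation}\label{eq:b}
\loss(G_j)\le\loss(G_{j-1})+2m_j\mathbf 1_{\{m_j>\pen_j\}}.
\end{equation}

By \eqref{eq:U1}, we have $m_j\le\frac12\pen_j+\zeta_j$, where
\[
\zeta_j=C2^{-js}+\max_e\big(|\langle X_j-\E X_j,e\rangle|-\tfrac12\pen_j\big)_+ .
\]
The array $X_j$ is independent of $\mathcal M_j$. Conditionally on $\mathcal M_j$, the maximum involves at most $Ce^{2j^2}$ centered Gaussian variables. By \eqref{eq:U1} and the independence of the noise across $k$, their variances are at most $8j\sigma^2V_j$. The Gaussian tail bound shows that the second moment of the maximum is at most
\[
Cj\sigma^2V_j\,e^{2j^2-j^3/64}\le Ce^{-j^2},
\]
because $\sigma^2V_j\le1$. Hence $(\E\zeta_j^2)^{1/2}\le C2^{-js}$.

If $m_l>\pen_l$, then $m_l\le2\zeta_l$. By \eqref{eq:a} and \eqref{eq:b}, the final candidate therefore has loss at most
\[
\min_{\mathcal M_j}\loss+3\,\pen_j+4\sum_{l\ge j}\zeta_l,
\]
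where the sum runs over active levels. By \eqref{eq:b} alone, its loss is also at most $\sqrt{A_1}+4\sum_{l\ge1}\zeta_l$. Both claims follow from the inequalities of Minkowski and Jensen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
(i) Let $h_0$ be a small constant depending on $s,w,A_1,A_2$ and $d$. If $h_*\ge h_0$, the claim follows from Theorem \ref{thm:minimax} and the first bound of Proposition \ref{prop:oracle}.

Otherwise, take $h=2^{-j}\in(h_*,2h_*]$, which is admissible, and let $K=\max I(h)\le N$. We have $K\asymp K(h)\asymp2^{jsd/r}$. For $h_0$ small enough, this gives $j^4\le K(h)$ and $K\le2^{j^2}$, and the level $j$ is active. By \eqref{eq:U1}, \eqref{eq:tail} and admissibility, the map (A) with this $K$, applied to $F^{(j)}$, has risk
\[
\lesssim A_1h^{2s}+\sigma^2KV_j\lesssim A_1h^{2s}.
\]
Moreover $\pen_j^2\le\sigma^2K(h)V_j\le A_1h^{2s}$. We conclude with \eqref{eq:oracle} and Theorem \ref{thm:minimax}.

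(ii) We apply \eqref{eq:oracle} to the level and the map given by Proposition \ref{prop:sharp}. By \eqref{eq:Vdelta}, $\pen_j^2=O(j^4h_n^{2s}/\kappa_n)=o(h_n^{2s})$. Also $2^{-js}\le\eta^sh_n^s$. Letting $n\to\infty$ and then $\eta\to0$ gives
\[
\limsup_{n\to\infty}\ n^\theta\sup_{H\in\cE}\E\|\tilde H-H\|_{HS}^2\le C_*(\sigma^2J)^\theta .
\]
Theorem \ref{thm:constant}(i) provides the matching lower bound.
\end{proof}

\end{document}
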